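\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\bG}{\mathbf G}
\newcommand{\HH}{\mathbb H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}

\title[Howe duality in every banal characteristic]{Howe duality in every banal characteristic, and congruences between theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $\ell$-modular Howe duality for $p$-adic symplectic--orthogonal, metaplectic--orthogonal and unitary dual pairs at every banal prime $\ell$. We also prove it under an explicit condition that allows $\ell$ to divide the pro-order of the larger group. We show that all theta lifts of a cuspidal representation of unit formal degree commute with reduction modulo $\ell$ and remain irreducible, with no condition on the second group. At banal primes we obtain a compatibility with congruences for non-cuspidal representations as well.
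\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of characteristic not $2$, with residue field of order $q=p^f$. Let $\ell\nmid 2p$ be a prime. It is \emph{banal} for a group if it does not divide the pro-order of any compact open subgroup. (The prime $2$ is never banal for a non-trivial isometry group.)

Let $(G,H)$ be a dual pair of type I, and let $\omega$ be its Weil representation over $\Ql$ or $\Fl$. For an irreducible representation $\pi$ of $G$, the largest $\pi$-isotypic quotient of $\omega$ is $\pi\otimes\Theta(\pi)$. For an irreducible representation $\sigma$ of $H$, put
\[
e(\pi,\sigma)=\dim\Hom_{G\times H}(\omega,\pi\otimes\sigma).
\]
\emph{Howe duality} is the statement that $\sum_\sigma e(\pi,\sigma)\le1$ for every $\pi$ and $\sum_\pi e(\pi,\sigma)\le1$ for every $\sigma$. When it holds, we write $\sigma=\theta(\pi)$ if $e(\pi,\sigma)=1$. We write $r_\ell$ for semisimplified reduction modulo $\ell$.

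\subsection*{Previous results}
In characteristic zero, Howe duality is due to Waldspurger, Gan--Takeda and Gan--Sun \cite{Wa,GT,GS}, and the cuspidal case to \cite{Ku,MVW}. For pairs of type II, M\'inguez \cite{Mi} proved it over $\Fl$ at all banal primes. For type I over $\Fl$, the best results I know are the following.
\begin{itemize}
\item Trias \cite[\S8]{T1} assumes that $\ell$ is banal for both groups, that both covers split, and that $\Pi$ and $\Theta(\Pi)\ne0$ are both cuspidal over $\Ql$. He proves that $\Theta(r_\ell\Pi)=r_\ell\Theta(\Pi)$ is irreducible and cuspidal. For higher lifts, or if $\ell$ is not banal for $H$, he obtains the equality up to semisimplification.
\item Trias \cite{T2} carries Kudla's theory over to banal characteristic, including the finite length of $\Theta(\pi)$. For non-quaternionic $p$-adic pairs he proves Howe duality outside a finite, non-explicit set of primes. He also proves it under an explicit bound, conditionally on the irreducibility of a certain representation $R_n(V)$ of a doubled group. For this it suffices that the order of $q$ modulo $\ell$ exceed four times the larger dimension.
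\item Droschl \cite[\S7]{Dr} supplies this irreducibility and deduces Howe duality for the primes that he calls \emph{strongly banal}.
\end{itemize}

\subsection*{New results}
The first theorem removes three hypotheses from the theorem of \cite{T1}: banality for $H$, splitting, and first occurrence. It also weakens the hypothesis on $G$. Formal degrees are taken for a Haar measure giving volume $1$ to an open pro-$p$ subgroup.

\begin{main}\label{A}
Let $(G,H)$ be any irreducible dual pair of type I, split in the metaplectic group or not.
\begin{enumerate}
\item If $\pi$ is an irreducible projective representation of $G$, then $\Theta(\pi)$ is zero or irreducible. In the second case $\Theta(\Theta(\pi))=\pi$.
\item Let $\Pi$ be an irreducible cuspidal $\Ql$-representation of $G$ whose formal degree is an $\ell$-adic unit. Then $r_\ell\Pi$ is irreducible and projective, and $\Theta(\Pi)$ has a stable lattice with reduction $\Theta(r_\ell\Pi)$. Hence, at every level of the Witt tower, $\Theta(r_\ell\Pi)=r_\ell\Theta(\Pi)$ is zero or irreducible.
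\end{enumerate}
\end{main}

If the cover of $G$ splits and $\ell$ is banal for $G$, then every cuspidal $\Pi$ has unit formal degree \cite[\S7]{T1}. Part (1) follows the method of \cite{MVW}, which is also used in \cite{T2}; what matters here is that nothing is assumed about $H$.

For the main theorem, let $E$ be $F$ or a quadratic extension of $F$, with residue field of order $q_E$. Let $V$ be an $\epsilon$-hermitian space of dimension $m$ and Witt index $r(V)$. Let $W$ be a $(-\epsilon)$-hermitian space of dimension $n$. Let $G=G(W)$ and $H=H(V)$ be their isometry groups, except that a symplectic group paired with an odd orthogonal group is replaced by its metaplectic cover. Put $\kappa=1,0,-1$ according as $V$ is quadratic, unitary or symplectic, and
\[
\lambda=\lambda(W,V)=n-m+\kappa .
\]

\begin{main}\label{B}
Let $F$ have characteristic $0$. Howe duality holds for $(G,H)$ over $\Fl$ in each of the following cases.
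\begin{enumerate}
\item $\ell$ is banal for $G$ and for $H$.
\item $m\le n$, $\ell$ is banal for $H$, and $\ell\nmid\prod_{t=1}^{r(V)}(q_E^{\lambda+t}-1)$.
\end{enumerate}
\end{main}

The groups need not be quasi-split, and $p=2$ is allowed. Case (1) is the analogue of M\'inguez's theorem. It cannot be obtained by verifying the irreducibility used in \cite{T2,Dr}, because that irreducibility fails at some banal primes. By Proposition \ref{structure}, it fails for $(\mathrm{Sp}_4,\mathrm O_{2,2})$ when $q$ has order $3$ modulo $\ell$. In case (2), $\ell$ may divide the pro-order of $G$.

\begin{main}\label{C}
In case (1) of Theorem \ref{B}, suppose that $G$ is not metaplectic. Let $\Pi$ be any integral irreducible $\Ql$-representation of $G$ with $\Theta(\Pi)\neq0$. Then $\theta(\Pi)$ is integral, and $r_\ell\Pi$ has a constituent $\pi$ such that $\theta(\pi)$ is a constituent of $r_\ell\theta(\Pi)$. In particular, $\theta(r_\ell\Pi)=r_\ell\theta(\Pi)$ whenever both reductions are irreducible.
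\end{main}

The proof of Theorem \ref{B} uses the doubling see-saw and Jacquet modules, as in \cite{GT,T2}, with three further ingredients. A counting argument (\S\ref{count}) treats self-dual and non-self-dual exponents alike. We determine the composition series of $R_n(V)$ modulo $\ell$ (\S\ref{Rn}), using Fourier coefficients in the spirit of Howe's theory of rank and of \cite{KR1}. Finally, we double each of the two groups in turn. If both arguments fail, a cuspidal support is forced to be too large for a banal prime (\S\ref{banal}).

\section{Conventions and standard tools}

The coefficient field $K$ is $\Fl$ or $\Ql$. Representations are smooth, and genuine on covers. We choose the additive character, $q^{1/2}$ and the splitting characters with values in $\cO=\overline{\mathbb Z}_\ell$. Then $\omega$ comes from the Schr\"odinger model $\omega_\cO$ on $\cO$-valued Schwartz functions \cite[\S8]{T1}, which is a free $\cO$-module. Let $\bar\omega$ be the Weil representation for the inverse characters. It is in non-degenerate invariant duality with $\omega$.

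Let $\nu=|\cdot|_E$, also viewed as a character of $\GL_k(E)$ through the determinant. Let $d$ be the order of $\nu$, that is, the order of $q_E$ in $K^\times$. Over $\Ql$ we have $d=\infty$, and we regard all banality hypotheses as satisfied.

Define $V_{-t}$ by $V=V_{-t}\oplus\HH^t$, where $\HH$ is the hyperbolic plane. Terms involving a space that does not exist are zero. We have $\lambda(W_{-a},V_{-b})=\lambda-2a+2b$, and exchanging $V$ and $W$ changes $\lambda$ to $-\lambda$.

The splitting character $\chi_V$ depends only on the Witt class of $V$. It is the discriminant character for an even quadratic space. We take it trivial for symplectic spaces and even-dimensional unitary spaces. For a representation $\tau$ of $\GL_k(E)$, we write $\tau\rtimes\pi$ for the normalised induction to $G$ of $\tau\chi_V\otimes\pi$. We write $J_k$ for the left adjoint Jacquet functor. The same notation is used for $H$, with $\chi_W$. \emph{Cuspidal} means killed by every $J_k$ with $k\ge1$.

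We use freely the geometric lemma, the admissibility of irreducible representations and of finitely generated cuspidal ones, and the uniqueness of cuspidal support (\cite[Ch.~II]{V2}, \cite[\S1]{T2}). We also use the following known results.

\subsection*{(M) The MVW involution} (\cite[Ch.~4]{MVW}, \cite{GT}, \cite[\S2]{T2}.) Let $F$ have characteristic $0$. There are automorphisms $\delta$ of $G$ and $H$ such that $\omega^\delta\simeq\bar\omega$, and $\pi^\delta\simeq\pi^\vee$ for irreducible $\pi$. The exact contravariant functor $\pi^*=(\pi^\vee)^\delta$ fixes irreducible representations, and $(\tau\rtimes\pi)^*={}^c\tau^\vee\rtimes\pi^*$, where $c$ is Galois conjugation.

We extend $\Theta$ to a right exact functor on all representations by $\Theta_V(\xi)=(\omega_{W,V}\otimes\xi^\delta)_G$.

\subsection*{(P) Banal primes} (\cite{V3}, \cite[\S4]{DHKM2}.) Suppose $H$ is not metaplectic and $\ell$ is banal for $H$. Then the irreducible cuspidal representations of the groups $H(V_{-j})$ are projective. Every irreducible subquotient of a representation induced from a cuspidal datum has that datum as its cuspidal support. Since $\ell\ne2$, these statements pass from special orthogonal to orthogonal groups.

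\subsection*{(K) Kudla's filtration} (\cite{Ku}, \cite{GT}, \cite[\S3]{T2}.) The Jacquet module $J_k\omega$ for $H$ has a filtration indexed by $0\le j\le k$, with the piece $j=0$ on top. The $j$-th piece is induced from
\[
\nu^{(\lambda+k-j)/2}\otimes C_c^\infty(\GL_j(E))\otimes\omega_{W_{-j},V_{-k}} .
\]
Here the character is one of $\GL_{k-j}(E)$. The induction is from the parabolic of type $(k-j,j)$ in $\GL_k(E)$ and from the stabiliser of an isotropic $j$-space in $G$. The same holds with $G$ and $H$ exchanged.

Together with the identity $(\mathrm{Ind}\,A\otimes B)_G=(A\otimes JB)_M$ for a Levi subgroup $M$, this gives the following.
\begin{itemize}
\item[(K1)] For every $\xi$ there is an exact sequence of representations of $E^\times\times H(V_{-1})$,
\[
\Theta_{V_{-1}}(J_1\xi)\to J_1\Theta_V(\xi)\to\nu^{(1+\lambda)/2}\otimes\Theta_{V_{-1}}(\xi)\to0 .
\]
\item[(K2)] For an irreducible cuspidal representation $\tau$ of $\GL_k(E)$ and any representation $\xi$ of $G(W_{-k})$, there is an exact sequence
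\[
\tau\rtimes\Theta_{V_{-k}}(\xi)\to\Theta_V(\tau\rtimes\xi)\to C\to0 .
\]
Here $C=\Theta_V(\xi)$ if $k=1$ and $\tau=\nu^{(\lambda-1)/2}$, and $C=0$ otherwise. For every other character $\tau$ of $E^\times$ the first map is an isomorphism. The filtration is defined over $\cO$, so the sequence also exists for a lattice in $\tau$, with $C$ a quotient of $\Theta_V(\xi)$.
\item[(K3)] If $\pi$ is cuspidal, then $J_k\Theta_V(\pi)=\nu^{(\lambda+k)/2}\otimes\Theta_{V_{-k}}(\pi)$.
\end{itemize}

\subsection*{(D) Doubling} (\cite{KR2}, \cite{GT}, \cite[\S3]{T2}.) Let $\bG_n=G(W\oplus W^-)$, let $P$ be its Siegel parabolic with unipotent radical $N$, and put $I_n(s)=\nu^s\rtimes1$. The Weil representation of $\bG_n\times H$ acts on the Schwartz space $\cS(V^n)$. Put
\[
R_n(V)=\cS(V^n)_H,\qquad f_\phi(g)=(g\phi)(0)\quad(\phi\in\cS(V^n)).
\]
Then $f_\phi\in I_n(-\lambda/2)$. We always restrict to $G\times G$ with the usual character twist on the second factor. Then $R_n(V)=(\omega\otimes\bar\omega)_H$, and $\phi\mapsto\phi(0)$ is the duality pairing.

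The $G\times G$-orbits on the variety of Lagrangians are $\Sigma_t=\{L:\dim L\cap W=t\}$, and $\Sigma_0$ is open and dense. Let $I^t\subset I_n(s)$ consist of the sections supported in the open set $\Sigma_0\cup\dots\cup\Sigma_t$. Then $I^0$ is the regular representation of $G\times G$. As a representation of the first factor, $I^t/I^{t-1}$ has the form $\nu^{s+t/2}\rtimes Y$, where $\nu^{s+t/2}$ is a character of $\GL_t(E)$.

\section{Proof of Theorem \ref{A}}

This section uses only (K3), without the value of the character, and the part of (D) up to the density of $\Sigma_0$. These hold for all type I pairs, including quaternionic ones, with $G$ and $H$ replaced by their inverse images in the metaplectic group \cite[Ch.~3]{MVW}.

The next lemma is due to Rallis in characteristic zero. We recall the proof to show that it needs no banality.

\begin{lem}\label{rallis}
The map $\phi\mapsto f_\phi$ embeds $R_n(V)$ in $I_n(-\lambda/2)$. Consequently, matrix coefficients give injections $(\omega\otimes\bar\omega)_H\to C^\infty(G)$ and $(\omega\otimes\bar\omega)_G\to C^\infty(H)$.
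\end{lem}

\begin{proof}
Suppose that $f_\phi=0$ and that $\phi$ vanishes on tuples of rank $<j$. Apply an element $b$ of $N$ and then the Fourier transform in the first $j$ variables. This gives
\[
\int_{V^j}\phi(x,0)\,\psi(\operatorname{tr}bQ(x))\,dx=0\quad\text{for all }b,
\]
where $Q$ is the Gram map. The function $\phi(\cdot,0)$ has compact support in the set of independent tuples. There $Q$ is a submersion, and its non-empty fibres are single $H$-orbits by Witt's theorem. The fibre integrals form a Schwartz function with zero Fourier transform, so they vanish.

The measure on a fibre $O$ is invariant and non-zero, since small balls have volume a power of $p$. So it spans the dual of $\cS(O)_H$. Using the action of $\GL_n$, we see that $\phi$ has zero image in $\cS(O)_H$ for every orbit $O$ of rank $j$.

These orbits are the fibres of the continuous map $x\mapsto(\ker x,Q(x))$ on the stratum of rank $j$. By the localisation principle, the restriction of $\phi$ to this stratum is a sum of functions $h\phi'-\phi'$. Extend each $\phi'$ to a Schwartz function supported in rank $\ge j$, and subtract. This makes $\phi$ vanish in rank $\le j$ without changing its class. By induction, $\phi=0$ in $R_n(V)$.

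Since $\Sigma_0$ is dense, $f_\phi$ is determined by its restriction to $G\times1$. This gives the first injection, and the second follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
An irreducible projective representation is cuspidal and injective, and its isotypic part splits off every representation. The same holds for its contragredient \cite[I.7]{V2}. So, with $\Theta=\Theta(\pi)$,
\[
\omega=(\pi\otimes\Theta)\oplus\omega',\qquad\bar\omega=(\pi^\vee\otimes\bar\Theta)\oplus\bar\omega' .
\]
The cross pairings vanish, and $\Theta$ and $\bar\Theta$ are in non-degenerate duality. Assume $\Theta\ne0$.

The space $\Theta\otimes\bar\Theta$ is a direct summand of $(\omega\otimes\bar\omega)_G$. By Lemma \ref{rallis}, its coefficient map to $C^\infty(H)$ is injective. This map kills $Y\otimes Y^\perp$ for any subrepresentation $Y\subset\Theta$. Hence
\begin{equation}\label{perp}
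Y\ne0\ \Longrightarrow\ Y^\perp=0 .
\end{equation}

We show by induction on $r(V)$ that $\Theta$ is admissible. By (K3) and the induction hypothesis, $\mathrm{Ind}\,J_1\Theta$ is admissible. Let $Y$ be the kernel of $\Theta\to\mathrm{Ind}\,J_1\Theta$. We may assume $Y\ne0$. We have $J_1Y=0$. Since $\GL_k$ acts on $J_kY$ by a character, it follows that $J_kY=0$ for all $k$. So $Y$ is cuspidal, and it contains a non-zero admissible subrepresentation $Y_0$. By \eqref{perp}, $\bar\Theta$ embeds in $Y_0^\vee$. As $\Theta$ embeds in $\bar\Theta^\vee$, it is admissible.

Thus $\bar\Theta=\Theta^\vee$, and \eqref{perp} says that $\Theta$ is irreducible.

Finally, the summand $(\omega'\otimes\pi^\vee\otimes\Theta^\vee)_H$ of $(\omega\otimes\bar\omega)_H$ maps to zero in $C^\infty(G)$, so it vanishes. Hence $\Theta$ is not a quotient of $\omega'$, and $\Theta(\Theta(\pi))=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
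A cuspidal $\Pi$ has a stable lattice $L$ \cite[II.4.12]{V2}. For $w\in L$ and $w'\in L^\vee$, the function $\deg(\Pi)\langle g^{-1}w,w'\rangle$ lies in $C_c^\infty(G,\cO)$. By Schur orthogonality it acts on $L$ as $v\mapsto\langle v,w'\rangle w$. These identities persist modulo $\ell$. They show that $\pi=L\otimes\Fl$ is irreducible and that $\pi\otimes\pi^\vee$ is a direct summand of the regular representation. So $\pi$ is projective.

If $\langle w,w'\rangle=1$, the function is an idempotent $\varepsilon$, and $(\omega_\cO\otimes L^\vee)_G=\varepsilon\omega_\cO$. This $H$-module is a direct summand of a free module over the local ring $\cO$, so it is free. Its scalar extensions to $\Ql$ and $\Fl$ are $\Theta(\Pi)$ and $\Theta(\pi)$. Now apply (1).
\end{proof}

\section{A counting argument}\label{count}

From now on $F$ has characteristic $0$ and $(G,H)$ is as in Theorem \ref{B}. Call $(\pi,\sigma)$ \emph{bad} if $e(\pi,\sigma)>0$ and one of the sums $\sum_{\sigma'}e(\pi,\sigma')$ and $\sum_{\pi'}e(\pi',\sigma)$ exceeds $1$. We must show that there are no bad pairs. Each hypothesis of Theorem \ref{B} is inherited by $(W_{-a},V_{-a})$, so by induction we may assume:
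\begin{center}
(IH)\quad Howe duality holds for $(W_{-a},V_{-a})$ for all $a\ge1$.
\end{center}

Let $\rho=\nu^x$ with $x\in\frac12\mathbb Z$. Let $D_\rho\xi$ be the localisation of $J_1\xi$ at the maximal ideal of $K[E^\times]$ defined by $\rho$. We view it as a representation of $G(W_{-1})$. The functor $D_\rho$ is exact. For irreducible $\pi$, the geometric lemma shows that $D_\rho^a\pi$ is the generalised $\rho^{\otimes a}$-eigenspace in the Jacquet module for $(E^\times)^a\times G(W_{-a})$, and is a direct summand of it. Let $a(\pi)$ be the largest $a$ with $D_\rho^a\pi\ne0$.

\begin{lem}\label{ss}
For irreducible $\pi$, the representation $D_\rho^{a(\pi)}\pi$ is semisimple of finite length.
\end{lem}

\begin{proof}
Put $a=a(\pi)$. The Jacquet module is finitely generated, so it has an irreducible quotient $\rho^{\otimes a}\otimes\pi_0$. By maximality, $D_\rho\pi_0=0$. Since $\pi$ embeds in $\Xi=\rho\times\dots\times\rho\rtimes\pi_0$, it suffices to treat $D_\rho^a\Xi$.

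Let $A=K[[z]]$ and $\rho_i=\rho\cdot(1+z^i)^{\mathrm{val}}$ for $1\le i\le a$. The $2a$ characters $\rho_i^{\pm1}$ are distinct. Apply the geometric lemma to $\rho_1\times\dots\times\rho_a\rtimes(\pi_0\otimes A)$. Let $Y$ be the direct summand of its Jacquet module on which the characters of $(E^\times)^a$ are congruent to $\rho^{\otimes a}$ modulo $z$. Then $Y/zY=D_\rho^a\Xi$.

Since $D_\rho\pi_0=0$, no proper Jacquet module of $\pi_0$ contributes to $Y$. So $Y$ has a finite filtration with quotients $\chi\otimes(\pi_0\otimes A)$, where the $\chi$ are distinct signed permutations of $(\rho_1,\dots,\rho_a)$. Hence $Y$ is torsion-free, and $Y[1/z]$ is the direct sum of its graded pieces. As a $K$-representation of $G(W_{-a})$, the space $Y[1/z]$ is therefore a direct sum of copies of $\pi_0$. The same is then true of its subquotient $Y/zY$, which has finite length.
\end{proof}

\begin{prop}\label{deriv}
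Assume (IH). If $(\pi,\sigma)$ is bad and $D_\rho\pi\ne0$, then $\rho=\nu^{(1+\lambda)/2}$ or $\rho=\nu^{(1-\lambda)/2}$.
\end{prop}

\begin{proof}
Suppose not. Localise (K1) and iterate, noting that $\lambda(W_{-a},V_{-a})=\lambda$. This gives surjections
\[
\Theta_{V_{-a}}(D_\rho^a\xi)\to D_\rho^a\Theta_V(\xi),
\]
and likewise with the two groups exchanged. So $e(\pi',\sigma')>0$ implies $a(\pi')=a(\sigma')$.

Put $a=a(\pi)\ge1$, and let $\mu(\cdot)$ denote the length of $D_\rho^a(\cdot)$. By Lemma \ref{ss} and (IH), every semisimple quotient of $\Theta_{V_{-a}}(D_\rho^a\pi)$ has length at most $\mu(\pi)$. By Lemma \ref{ss} again, $D_\rho^a$ carries each semisimple quotient of $\Theta_V(\pi)$ to such a quotient. This gives the first inequality below, and the second is symmetric:
\[
\sum_{\sigma'}e(\pi,\sigma')\mu(\sigma')\le\mu(\pi),\qquad
\sum_{\pi'}e(\pi',\sigma)\mu(\pi')\le\mu(\sigma).
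\]
All the lengths that occur are positive. So $\mu(\pi)=\mu(\sigma)$, and each sum has a single term, with $e(\pi,\sigma)=1$. Thus the pair is not bad.
\end{proof}

\section{The composition series of $R_n(V)$}\label{Rn}

In this section $\ell$ is banal for $H=H(V)$, and $n\ge1$ is any integer. Nothing is assumed about $\bG_n$. Since $\GL_{r(V)}(E)\subset H$, we have
\begin{equation}\label{rd}
r(V)<d .
\end{equation}
Call $t$ \emph{special} if $1\le t\le r(V)$ and $d\mid\lambda+t$. By \eqref{rd} there is at most one special $t$.

\begin{prop}\label{structure}
Assume either \textup{(a)} $n\ge m$, or \textup{(b)} $-d<\lambda<0$ and $n\ge2(d+\lambda)$. If there is no special $t$, then $R_n(V)$ is irreducible. If $t$ is special, there is an exact sequence
\[
0\to X\to R_n(V)\to R_n(V_{-t})\to0
\]
in which $X$ and $R_n(V_{-t})$ are irreducible.
\end{prop}

\subsection{Flat constituents}
Suppose the group $N\subset\bG_k$ is non-trivial. This excludes only $k=0$ and $\bG_k=\mathrm O_{1,1}$. Call a representation of $\bG_k$ \emph{flat} if $N$ acts trivially on it.

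The conjugates of $N$ generate the derived group of $\bG_k$. So an irreducible flat representation is a character, and there is none in the metaplectic case. On the diagonal torus such a character is $\prod_i\eta_0(a_i)$, with $\eta_0$ in the following group $\mathcal E$. If $V$ is quadratic, $\mathcal E$ is trivial. If $V$ is symplectic, it consists of the characters of order at most $2$. If $V$ is unitary, it consists of the characters trivial on $F^\times$.

Call a non-degenerate subspace $U\subset V$ of dimension $u$ \emph{resonant} if $\chi_U\nu^{u/2}\in\mathcal E$. Odd quadratic spaces are not resonant. Put $v_k=\prod_{i=1}^k(q^{2i-1}+1)$ if $E/F$ is unramified quadratic, and $v_k=\prod_{i=1}^k(q^i+1)$ otherwise.

\begin{lem}\label{res}
Let $U\ne0$ be resonant, and put $k=r(U)+1$. Then $H(U)$ is not quasi-split, $u=2k+2\kappa$, $\chi_U=1$, $\nu^{u/2}=1$ and $\ell\nmid v_k$. Over $\Ql$ no such $U$ exists.
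\end{lem}

\begin{proof}
For quadratic $U$, resonance means that $\chi_U$ is unramified and $q^{u/2}=\chi_U(\varpi)$. For symplectic or even unitary $U$, it means $q^u=1$. For odd unitary $U$, it means that $E/F$ is unramified and $q^u=-1$. None of these holds in $\Ql$.

We use the reductive quotients of parahoric subgroups \cite{Ti}. If $H(U)$ were quasi-split, it would have one of type $\mathrm{SO}_u^\pm$, $\mathrm{Sp}_u$ or $\mathrm U_u$ whose order is divisible by $\ell$. So it is not quasi-split. Thus $U$ is quadratic with anisotropic kernel of dimension $4$, or unitary with anisotropic kernel of dimension $2$. This gives $u=2k+2\kappa$ and $\chi_U=1$.

Now $H(U)$ has a reductive quotient with a factor of type $\mathrm U_{2k-1}$ in the unramified unitary case, and of type $\mathrm{SO}_{2k}^-$ otherwise. Its order is divisible by each factor of $v_k$, so $\ell\nmid v_k$.

The equality $\nu^{u/2}=1$ is clear except in the ramified unitary case. There $q^k=\pm1$, and $-1$ is excluded because $q^k+1$ divides $v_k$.
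\end{proof}

\begin{lem}\label{flat}
Let $0\ne U\subset V$ be non-degenerate, and suppose that $N\subset\bG_k$ is non-trivial. Put $\lambda=k-u+\kappa$ and assume $\lambda\ge-d$. Then $R_k(U)$ has at most one flat irreducible subquotient, counted with multiplicity. It has none unless $U=\HH^t$ with $\nu^{\lambda+t}=1$.
\end{lem}

\begin{proof}
We may assume that $U$ is not odd quadratic. Apply (K1), with the groups exchanged, to the trivial representation of $H(U)$. For the unnormalised Jacquet module along an isotropic line, this gives
\[
\chi_U\nu^{\lambda+u/2}\otimes R_{k-1}(U_{-1})\to\operatorname{Jac}R_k(U)\to\chi_U\nu^{u/2}\otimes R_{k-1}(U)\to0 .
\]
Call passage to the right-hand term an $\mathsf a$-step, and passage to the left-hand term a $\mathsf b$-step. The character of $E^\times$ is the \emph{label} of the step. After $i$ $\mathsf a$-steps and $j$ $\mathsf b$-steps we are at $R_{k-i-j}(U_{-j})$, and the next label is
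\[
\chi_U\nu^{u/2-j}\quad(\mathsf a\text{-step}),\qquad\chi_U\nu^{\lambda+u/2-i}\quad(\mathsf b\text{-step}).
\]
The characters in the minimal Jacquet module, with their multiplicities, are among the label sequences of the paths of length $k$ with at most $r(U)$ $\mathsf b$-steps.

So the number of flat constituents is at most the number of paths whose labels all equal one element of $\mathcal E$. For a flat constituent $\eta$, we can choose the path so that the restriction of $\eta$ is a subquotient of each representation on it. By \eqref{rd}, all $\mathsf a$-steps of such a path occur at a single value of $j$, and $U_{-j}$ is then resonant. There are three cases.

\emph{Case 1: there is no $\mathsf a$-step.} Then $k\le r(U)$, and the label is $\chi_U\nu^{-w/2}$ with $w=u-2k-2\kappa$.
\begin{itemize}
\item If $w<0$, then $U=\HH^k$ is quadratic and $\nu=1$. This contradicts \eqref{rd}.
\item If $w>0$, then $U$ contains a quasi-split subspace of dimension $w$ with character $\chi_U$. That subspace is resonant, which contradicts Lemma \ref{res}.
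\item If $w=0$, then $U=\HH^t$ and $\lambda+t=0$. In the quadratic case we use here that the label $\chi_U$ is trivial.
\end{itemize}

\emph{Case 2: the $\mathsf a$-steps occur at $U_{-j}=0$.} Then $U=\HH^j$ and the path is $\mathsf b^j\mathsf a^{k-j}$. Comparing labels gives $\nu^{\lambda+j}=1$.

For given $U$ and $k$, Cases 1 and 2 together allow at most one path. This proves the lemma over $\Ql$. Over $\Fl$ it remains to exclude the following case, in which $U$ is not split.

\emph{Case 3: the path of $\eta$ has its $\mathsf a$-steps at $U'=U_{-j}\ne0$.} Put $u'=\dim U'$ and $k'=r(U')+1$. By Lemma \ref{res}, the labels are trivial and $u/2\ge u'/2\ge d$. So $k-r(U)=\lambda+u/2+1\ge1$, that is, $k-j\ge k'$. At most $k'-1$ steps follow the last $\mathsf a$-step, so the path passes through $R_{k'}(U')$. Thus the trivial representation is a subquotient of $R_{k'}(U')$.

For $R_{k'}(U')$ the labels are $\nu^{-j}$ and $\nu^{-i}$, with $i,j<k'\le d$, and the path $\mathsf b^{k'}$ is not allowed. So $\mathsf a^{k'}$ is the only path with trivial labels. By Lemma \ref{rallis}, $R_{k'}(U')\subset C^\infty(P\backslash\bG_{k'})$. Every non-zero subrepresentation of this space has the trivial character in its minimal Jacquet module. Since that character occurs at most once, the trivial subquotient must be a subrepresentation. So $f_\phi=1$ for some $\phi$.

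On the other hand, the modulus character of $P$ is $\nu^{k'+\kappa}=\nu^{u'/2}$. So $\phi\mapsto\int_{P\backslash\bG_{k'}}f_\phi$ is an invariant linear form defined over $\cO$. It vanishes over $\Ql$ by the case already proved, and hence also over $\Fl$. But the integral of the constant function $1$ can be computed on a special parahoric subgroup. Up to a power of $p$, it is the number $v_{k'}$ of Lagrangians over the residue field. This is non-zero by Lemma \ref{res}, a contradiction.
\end{proof}

\begin{lem}\label{rank1}
Suppose $q^2\ne1$ in $K$, and let $\chi$ be a character with $\chi\cdot{}^c\chi\ne1$. If $\bG_1$ is $\SL_2$ or $\mathrm U_{1,1}$, then $\chi\rtimes1$ has exactly one non-flat constituent. If $\bG_1=\mathrm{Mp}_2$ and $\chi^2\ne\nu^{\pm1}$, then $\chi\rtimes1$ is irreducible.
\end{lem}

\begin{proof}
Since $q^2\ne1$, a principal series $\chi_1\times\chi_2$ of $\GL_2(F)$ is irreducible unless $\chi_1/\chi_2=|\cdot|_F^{\pm1}$. In that case its constituents are a character and a twist of the Steinberg representation \cite{V1}.

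In the linear cases, $\chi\rtimes1$ extends to a principal series of the similitude group $E^\times\cdot\GL_2(F)$. This has one infinite-dimensional constituent, which is not cuspidal. Its $\bG_1$-constituents are conjugate under the diagonal torus, so they have the same non-zero Jacquet module. The Jacquet module of $\chi\rtimes1$ is multiplicity free, so there is only one of them.

In the metaplectic case, the representations $\chi\rtimes1$ and $\chi^{-1}\rtimes1$ of $\mathrm O_{2,1}=\mathrm{PGL}_2(F)\times\{\pm1\}$ are irreducible, hence isomorphic by (M). By (K2), their lifts $\chi\rtimes1$ and $\chi^{-1}\rtimes1$ to $\mathrm{Mp}_2$ are isomorphic. So a non-zero subrepresentation of $\chi\rtimes1$ has both exponents, and the quotient by it is cuspidal. The contragredient of that quotient is a cuspidal subrepresentation of a principal series, so it is zero.
\end{proof}

\subsection{Fourier--Jacobi functors}
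View $N\subset\bG_n$ as a space of $n\times n$ matrices. Its characters correspond to $\epsilon$-hermitian forms on $E^n$. Let $T$ be a non-degenerate form of dimension $j\le n$. It defines a character $\psi_T$ of the upper left $j\times j$ block $Z_j$ of $N$. By the Stone--von Neumann theorem \cite[\S1]{T1}, for every representation $Y$ of $\bG_n$ we have
\[
Y_{Z_j,\psi_T}=\cS(T^{n-j})\otimes\cF_TY .
\]
This defines an exact functor $\cF_T$ to representations of $\bG_{n-j}$ or of its cover. It has three properties.
\begin{itemize}
\item[(F1)] If $V=T\oplus U$, then $\cF_TR_n(V)=R_{n-j}(U)$, up to a character twist in the unitary case. If $T$ does not embed in $V$, then $\cF_TR_n(V)=0$.
\item[(F2)] $\cF_{T'}\cF_TY\simeq\cF_{T\oplus T'}Y$ as vector spaces.
\item[(F3)] If $\cF_TY=0$ for all $T\ne0$, then $N$ acts trivially on $Y$.
\end{itemize}
For (F1), note that $\cS(V^n)_{Z_j,\psi_T}=\cS(Q^{-1}(T)\times V^{n-j})$ and $Q^{-1}(T)=H/H(U)$.

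As a vector space, $\cF_TY$ is the space of $\psi_{T\oplus0}$-coinvariants of $Y$ for the matrices in $N$ with zero lower right block. Indeed, the corresponding coinvariants of $\cS(T^{n-j})$ are one-dimensional. This gives (F2). It also gives (F3), since every non-trivial character of $N$ is conjugate to some $\psi_{T\oplus0}$ with $T\ne0$.

Note that $\lambda$ is unchanged in (F1).

\subsection{Proof of Proposition \ref{structure}}
Consider the isometry classes of non-degenerate subspaces $T\subset V$ with $\dim T\le n$. Write $U=T^\perp$ and $k=n-\dim T$. Call $T$ \emph{full} if it has the largest possible dimension. This means that $U=0$, or $k=0$, or $k=1$ and $V$ is symplectic.

\emph{Step 1: listing the constituents.} If $T$ is full, then $R_k(U)$ is irreducible. This is clear in the first two cases. In the third, $R_1(U)$ embeds in $\mathrm{Ind}_{F^\times}^{\mathrm O_{1,1}}\nu^{u/2}$, which is irreducible because $U$ is not resonant.

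Let $Y$ be a non-zero subquotient of $R_n(V)$. Choose $T$ of maximal dimension with $\cF_TY\ne0$. If $T$ is not full, then $\cF_TY$ is flat by (F2) and (F3). Under either (a) or (b) we have $\lambda\ge-d$, so Lemma \ref{flat} applies. It shows that $T=V_{-t}$ with $t$ special.

In every case, a given $T$ arises in this way from at most one graded piece of any filtration of $R_n(V)$. So $R_n(V)$ has finite length. For each full $T$ there is exactly one constituent $Y_T$ with $\cF_TY_T\ne0$.

Call a full $T$ \emph{ordinary} if it is not $V_{-t}$ with $t$ special. Apart from the $Y_T$ with $T$ ordinary, there is at most one constituent, and there is none if no $t$ is special.

If $t$ is special, then $\lambda+t\ge0$ under either hypothesis. Therefore
\begin{equation}\label{k}
n-\dim V_{-t}=\lambda+2t-\kappa\ge t-\kappa\ge0 .
\end{equation}
In particular, $V_{-t}$ is full only if $V$ is quadratic, $t=1$ and $m=n+2$.

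\emph{Step 2: the $Y_T$ with $T$ ordinary coincide.} If $n\ge m$ or $V$ is symplectic, there is only one full $T$. So assume (b), with $V$ quadratic or unitary. Then $m>n\ge2$, so $q+1$ divides the pro-order of $H$. Also $d\ge2$. Hence $q^2\ne1$.

Suppose first that $V$ is unitary or that $m\ge n+3$. Then every non-degenerate form of dimension $n$ embeds in $V$. We can pass between any two such forms by changing one diagonal entry at a time. By (F1) and (F2), it suffices to show that $R_1(U)$ has at most one non-flat constituent when $u=m-n+1$.

We have $R_1(U)\subset\nu^{-\lambda/2}\rtimes1$ and $\nu^{-\lambda}\ne1$. So Lemma \ref{rank1} applies, provided that $\nu^{-\lambda}\ne\nu^{\pm1}$ when $U$ is odd quadratic. In that case $3\le-\lambda=u-2<d$, so the only possible failure is $d=u-1$. But then a hyperplane of $U$ with non-trivial unramified discriminant character would be resonant, contrary to Lemma \ref{res}. Such a hyperplane exists because $u\ge5$.

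Now suppose that $V$ is quadratic and $m=n+2$. Then $\lambda=-1$ and $d\ge3$, so (b) gives $m\ge6$. The ordinary $T$ are the orthogonal complements of the anisotropic planes. Let $B_1$ and $B_2$ be anisotropic planes with different discriminants. An anisotropic ternary space contains a plane similar to each of them. The two norm characters are independent, so after rescaling we obtain an anisotropic ternary space $U$ containing both $B_1$ and $B_2$.

This $U$ embeds in $V$. The trivial representation of the compact group $H(U)$ is projective, so $R_1(U)$ is irreducible by Theorem \ref{A}(1). By (F1) and (F2), $Y_{B_1^\perp}=Y_{B_2^\perp}$. Two planes with the same discriminant are compared through a third.

Write $X$ for the common constituent. If no $t$ is special, then $R_n(V)=X$ and we are done.

\emph{Step 3: the quotient.} Let $t$ be special and put $V'=V_{-t}$. By \eqref{k}, the pair $(n,V')$ satisfies (a). It has no special integer $t'$, since that would give $d\mid t+t'$ with $t+t'\le r(V)$. So $R_n(V')$ is irreducible. It is not $X$, by (F1). It remains to construct a non-zero map $R_n(V)\to R_n(V')$. We use Ikeda's construction \cite{Ik}.

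Let $\Lambda\subset V$ be totally isotropic of dimension $t$, with stabiliser $P_\Lambda$, and identify $V'$ with $\Lambda^\perp/\Lambda$. Let $j(\phi)\in R_n(V')$ be the class of $y\mapsto\int_{\Lambda^n}\phi(y+x)\,dx$. The map $j$ is $\bG_n$-equivariant, since it comes from the top piece of Kudla's filtration. It transforms under $P_\Lambda$ by $\nu^n$. The modulus character of $P_\Lambda$ is $\nu^{m-t-\kappa}$, which equals $\nu^n$ because $d\mid\lambda+t$. So
\[
\iota(\phi)=\int_{P_\Lambda\backslash H}j(h\phi)\,dh
\]
defines a $\bG_n$-map $R_n(V)\to R_n(V')$.

To see that $\iota\ne0$, put $k=n-\dim V'$. Let $y_0\in V'^n$ be a basis of $V'$ followed by $k$ zeros. Compose $\iota$ with integration over the closed orbit $H(V')y_0$. The result is the push-forward of an invariant measure under the proper map
\[
H\times^{P_\Lambda}\bigl(H(V')y_0+\Lambda^n\bigr)\to V^n .
\]
This measure gives non-zero volume to all small balls. Restrict to the open part of the image where the last $k$ vectors span a space of dimension $\min(k,t)$.

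If $k\ge t$, the map is injective over this part, so the push-forward is non-zero. Otherwise, by \eqref{k}, $V$ is quadratic and $k=t-1$. An isotropic $(t-1)$-space in $\HH^t$ lies in exactly two Lagrangians. So over this part the map is a double covering of one $H$-orbit by another. The push-forward is again non-zero, because $\ell\ne2$.\qed

\section{What a bad pair must look like}

\begin{lem}\label{support}
Let $\xi\ne0$ be a linear form on $I_n(s)$ that is fixed by an open subgroup of $G\times G$. Suppose that $\xi$ vanishes on the kernel of a $\bG_n$-map $I_n(s)\to R_n(V)$. If $t$ is minimal with $\xi(I^t)\ne0$, then $t\le r(V)$.
\end{lem}

\begin{proof}
Assume $t\ge1$. The form $\xi$ induces a non-zero distribution on $\Sigma_t$. Choose $L$ in its support. Put $X_1=L\cap W$ and $X_2=L\cap W^-$, and choose dual isotropic subspaces $Y_1\subset W$ and $Y_2\subset W^-$.

Let $Z$ be the conjugate of $Z_{2t}$ attached to $Y_1\oplus Y_2$. Write $Z=Z'\times A\times Z''$, where $Z'\times Z''\subset G\times G$ are the diagonal blocks and $A$ is the off-diagonal block.

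The tangent space to the variety of Lagrangians at $L$ is a space of forms on $L$. The two copies of $\operatorname{Lie}G$ give the forms that factor through $L/X_2$ and through $L/X_1$. So the tangent space to $\Sigma_t$ consists of the forms vanishing on $X_1\times X_2$, and $\operatorname{Lie}A$ is a complement to it. Hence the action map on $A\times\Sigma_t$ is a homeomorphism from a small compact open set $A_0\times\Omega$ onto a neighbourhood of $L$. We may take $A_0$ to be a subgroup.

Choose a section over $\Omega$ on which the distribution is non-zero. For any character $\beta$ of $A_0$, extend this section $\beta$-equivariantly to $A_0\Omega$, and by zero elsewhere. Then average it over a compact open subgroup $Z_0\subset Z'\times Z''$ that fixes $\xi$. The form $\xi$ is non-zero on the result. So $R_n(V)$ contains a non-zero vector of type $1\otimes\beta$ under $Z_0\times A_0$. It follows that $R_n(V)_{Z,\psi_T}\ne0$ for some character $\psi_T$ extending $1\otimes\beta$.

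Take $\beta$ given by the matrix $\varpi^{-M}1_t$. Then $T$ differs from $\varpi^{-M}\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$ by a matrix bounded independently of $M$. For large $M$ we get $T\simeq\HH^t$. By (F1), $\HH^t$ embeds in $V$.
\end{proof}

\begin{prop}\label{criterion}
Assume (IH), that $\ell$ is banal for $H$, and that (a) or (b) of Proposition \ref{structure} holds. If $(\pi,\sigma)$ is bad, then there is a special $t$, and at least one of the following holds:
\begin{itemize}
\item[$(\alpha)$] $\Theta_{V_{-t}}(\pi)\ne0$;
\item[$(\beta)$] $\pi$ embeds in $\nu^{-(\lambda+t)/2}\rtimes\pi_1$ for some irreducible representation $\pi_1$ of $G(W_{-t})$.
\end{itemize}
\end{prop}

\begin{proof}
By (D) and (M), for every irreducible $\pi'$,
\[
\dim\Hom_{G\times G}(R_n(V),\pi\otimes\pi'^\vee)\ge\sum_{\sigma'}e(\pi,\sigma')e(\pi',\sigma').
\]
Since the pair is bad, we can choose $\pi'$ so that the right side exceeds
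\[
\dim\Hom_G(\pi',\pi)=\dim\Hom_{G\times G}(I^0,\pi\otimes\pi'^\vee).
\]

Assume there is no special $t$ satisfying $(\alpha)$. Let $X\subset R_n(V)$ be the irreducible subrepresentation of Proposition \ref{structure}, with $X=R_n(V)$ if no $t$ is special. Then $R_n(V)/X$ has no non-zero map to $\pi\otimes\pi'^\vee$. Also $X\subset I_n(-\lambda/2)$, so by (M) $X$ is a quotient of $I_n(\lambda/2)$. Comparing dimensions, we find a non-zero map
\[
\Phi:I_n(\lambda/2)\twoheadrightarrow X\to\pi\otimes\pi'^\vee
\]
that vanishes on $I^0$. Let $t\ge1$ be minimal with $\Phi(I^t)\ne0$. Lemma \ref{support}, applied to a coefficient of $\Phi$, gives $t\le r(V)$.

By (D), $\pi$ is a quotient of some $\nu^{(\lambda+t)/2}\rtimes Y$. So the Jacquet module of $\pi^\vee=\pi^\delta$ pairs non-trivially with the inducing representation. Thus $J_t\pi$ has a non-zero quotient on which $\GL_t(E)$ acts by $\nu^{-(\lambda+t)/2}$. Since $J_t\pi$ is finitely generated, Frobenius reciprocity gives $(\beta)$.

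It remains to see that $t$ is special. By $(\beta)$ we have $D_\rho\pi\ne0$ for $\rho=\nu^{(1-\lambda)/2-t}$. By Proposition \ref{deriv}, $d\mid t$ or $d\mid\lambda+t$. The first is excluded by \eqref{rd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
The hypothesis says that (a) holds and that no $t$ is special. So there is no bad pair.
\end{proof}

\section{All banal primes}\label{banal}

\subsection{Cuspidal supports}
For $x\in\frac12\mathbb Z$, let $[x]$ be the class of the character $\nu^x$ of $E^\times$ modulo inversion. We work in the free abelian group on these classes, with its natural partial order.

Write an irreducible $\pi$ as a quotient of $\tau_1\times\dots\times\tau_k\rtimes\pi_c$, where the $\tau_i$ and $\pi_c$ are irreducible and cuspidal. Say $\pi_c$ is a representation of $G(W_c)$. Let $[\pi]$ be the sum of the $[x]$ over those $\tau_i$ that are characters $\nu^x$ of $E^\times$. By (M) we may equally use subrepresentations. Clearly $\deg[\pi]\le r(W)$.

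For integers $a\le b$ of the same parity, put
\[
\Delta(a,b)=\Bigl[\frac{a+1}2\Bigr]+\Bigl[\frac{a+3}2\Bigr]+\dots+\Bigl[\frac{b-1}2\Bigr],\qquad\Delta(b,a)=-\Delta(a,b).
\]
Then $\Delta(a,b)+\Delta(b,c)=\Delta(a,c)$ and $\Delta(-a,-b)=\Delta(b,a)$.

The next lemma is a form of Kudla's theorem on cuspidal supports \cite{Ku}. The proof is arranged so that (P) is never needed for a metaplectic group.

\begin{lem}\label{cusp}
Suppose $\Theta_V(\pi)\ne0$. Then $\pi_c$ has a first occurrence $V_c$ in the Witt tower of $V$. Put $\lambda_c=\lambda(W_c,V_c)$.
\begin{enumerate}
\item $[\pi]\ge\Delta(\lambda_c,\lambda)$.
\item Suppose $H$ is not metaplectic, $\ell$ is banal for $H$, and $e(\pi,\sigma)>0$. Then $[\pi]-[\sigma]=\Delta(\lambda_c,\lambda)$. Moreover $\sigma_c$ is a representation of $H(V_c)$, and its first occurrence in the tower of $W$ is $W_c$.
\end{enumerate}
\end{lem}

\begin{proof}
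Apply (K2) repeatedly. This gives $\Theta_V(\pi)$ a finite filtration whose pieces are quotients of representations
\[
\bigl(\times_{i\in I}\tau_i\bigr)\rtimes\Theta_{V'}(\pi_c).
\]
Here $V'\subset V$ lies in the tower of $V$, and $\lambda'=\lambda(W_c,V')\le\lambda$. The omitted $\tau_i$ are $\nu^{(\lambda-1)/2},\nu^{(\lambda-3)/2},\dots,\nu^{(\lambda'+1)/2}$. For a non-zero piece we have $\lambda'\le\lambda_c$. So $[\pi]\ge\Delta(\lambda',\lambda)\ge\Delta(\lambda_c,\lambda)$, which is (1).

For (2), choose a piece that has $\sigma$ as a subquotient. Let $\sigma'$ be any irreducible subquotient of $\Theta_{V'}(\pi_c)$. Say $\sigma'_c$ is a representation of $H(V'_{-j})$. By (K3), $\sigma'_c$ is a subquotient of $\Theta_{V'_{-j}}(\pi_c)$. It is projective by (P), hence also injective, so it is a quotient. Theorem \ref{A}(1), applied to $\sigma'_c$, gives
\[
\Theta_{W_c}(\sigma'_c)=\pi_c,\qquad\Theta_{V'_{-j}}(\pi_c)=\sigma'_c .
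\]
Both lifts are cuspidal, so by (K3) both are first occurrences. In particular $V'_{-j}=V_c$, and $j$ does not depend on $\sigma'$.

Now $J_j\Theta_{V'}(\pi_c)$ is irreducible, and $J_j\sigma'\ne0$ for every $\sigma'$. So $\Theta_{V'}(\pi_c)=\sigma'$ is irreducible, and (K3) gives $[\sigma']=\Delta(\lambda',\lambda_c)$. By (P), $\sigma_c=\sigma'_c$ and
\[
[\sigma]=[\pi]-\Delta(\lambda',\lambda)+\Delta(\lambda',\lambda_c)=[\pi]-\Delta(\lambda_c,\lambda).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{B}(1)}
We may assume that both spaces are non-zero. After exchanging them if necessary, we have $n\ge m$ and $\lambda\ge0$. By \eqref{rd}, both Witt indices are less than $d$.

Let $(\pi,\sigma)$ be bad. Proposition \ref{criterion} gives a special $t$ satisfying $(\alpha)$ or $(\beta)$. The integer $\lambda+t$ is a positive multiple of $d$.

\emph{First case: $\lambda+t=d$.} Then $0<\lambda<d$ and $m\ge2t=2(d-\lambda)$. So hypothesis (b) holds for the reversed pair, whose parameter is $-\lambda$. Apply Proposition \ref{criterion} to that pair. Its special integer must be $\lambda$, and $\sigma$ satisfies the corresponding statement $(\alpha)$ or $(\beta)$.

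One of $G$ and $H$ is not metaplectic, and the conclusion of Lemma \ref{cusp}(2) is symmetric in the two groups. So that conclusion holds. In particular $[\pi]-[\sigma]=\Delta(\lambda_c,\lambda)$, and one of $[\pi]$ and $[\sigma]$ dominates the other. Call the larger one $\Gamma$.

If $\pi$ satisfies $(\alpha)$, then Lemma \ref{cusp}(1) for $V_{-t}$ gives $[\pi]\ge\Delta(\lambda_c,\lambda+2t)$, that is, $[\sigma]\ge\Delta(\lambda,\lambda+2t)$. If $\pi$ satisfies $(\beta)$, then $[\pi]\ge\Delta(\lambda,\lambda+2t)$ directly. The same reasoning applies to the reversed pair. Hence
\[
\Gamma\ge\Delta(\lambda,\lambda+2t)\qquad\text{and}\qquad\Gamma\ge\Delta(-\lambda,\lambda).
\]
The characters $\nu^x$ with $x=\frac{1-\lambda}2,\frac{3-\lambda}2,\dots,\frac{\lambda-1}2+t$ are $d$ distinct characters. The first $\lambda$ of them form a set stable under inversion. So $\Delta(-\lambda,\lambda)$ and $\Delta(\lambda,\lambda+2t)$ have disjoint supports, and
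\[
d=\lambda+t\le\deg\Gamma\le\max(r(V),r(W))<d .
\]
This is a contradiction.

\emph{Second case: $\lambda+t\ge2d$.} The anisotropic kernel of $W$ has dimension at most $2-2\kappa$, so $n\le2d-2\kappa$. Since $1\le t\le m/2$, we get
\[
2d\le\lambda+t\le n+\kappa-m/2\le2d-\kappa-1 .
\]
This forces $\kappa=-1$, $m=2$, $t=1$ and $n=2d+2$, and $W$ has anisotropic kernel of dimension $4$. Thus $H=\SL_2(F)$, $\chi_W=1$ and $\lambda=2d-1$.

We claim that $\pi$ is trivial. Under $(\alpha)$ this is clear, since $V_{-1}=0$. Under $(\beta)$ we have $\pi\subset1\rtimes\pi_1$. Apply (K1) to the lift of $\sigma$. Since $\nu^{(1-\lambda)/2}=\nu\ne1$ and $V_{-1}=0$, it shows that $\pi_1$ is trivial. By (M), $\pi$ is a quotient of $\Xi=1\rtimes1_{G(W_{-1})}$.

Let $P_1\subset G$ be the stabiliser of an isotropic line. The square root of its modulus character is $\nu^d=1$. So $\Xi=C^\infty(P_1\backslash G)$, and $P_1\backslash G$ carries an invariant measure. The total volume is non-zero, because a compact subgroup of pro-order prime to $\ell$ acts transitively. Hence $\Xi=1\oplus Y$ for some $Y$.

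By (K2), $\Theta(\Xi)$ is the principal series $1\rtimes1$ of $\SL_2(F)$. This is irreducible, since it is the restriction of the irreducible representation $1\times1$ of $\GL_2(F)$, which has no non-trivial self-twist. Also $\Theta(1)=R_1(W)\ne0$. So $\Theta(1)$ is irreducible and $\Theta(Y)=0$. As $\Theta(\pi)\ne0$, the claim follows.

Thus every bad pair has $\pi=1$. Since $(1,\sigma)$ is bad and $\Theta(1)$ is irreducible, there is $\pi'\ne1$ with $e(\pi',\sigma)>0$. Then $(\pi',\sigma)$ is bad as well, a contradiction.\qed

\section{Congruences, and limits of the results}

\begin{proof}[Proof of Theorem \ref{C}]
Call an $\cO$-representation admissible if its invariants under each open pro-$p$ subgroup are finitely generated. This property is preserved by quotients, extensions and parabolic induction. An admissible stable $\cO$-submodule that spans a $\Ql$-representation is a lattice, because $\cO$ is a valuation ring.

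The cuspidal support of $\Pi$ is integral \cite[Cor.~1.6]{DHKM1}. So $\Pi$ is a quotient of $\mathcal L\otimes\Ql$, where $\mathcal L=L_1\times\dots\times L_k\rtimes L_c$ is induced from lattices in cuspidal representations. Let $L$ be the image of $\mathcal L$ in $\Pi$. It is a lattice.

By Theorem \ref{A}(2) and its proof, every lift of $L_c$ is admissible. By (K2) over $\cO$, so is $\Theta(\mathcal L)$, and hence so is its quotient $\Theta(L)$. The image $M$ of $\Theta(L)$ in $\theta(\Pi)$ is therefore a lattice. So $\theta(\Pi)$ is integral.

Coinvariants commute with scalar extension, so there is a surjection
\[
\Theta(L\otimes\Fl)\to M\otimes\Fl\ne0 .
\]
The representation $L\otimes\Fl$ has finite length \cite[II.5.11]{V2}, and so does its lift \cite{T2}. Let $\sigma$ be an irreducible quotient of $M\otimes\Fl$. By right exactness of $\Theta$, some constituent $\pi$ of $L\otimes\Fl$ has $e(\pi,\sigma)>0$. By Theorem \ref{B}, $\sigma=\theta(\pi)$.
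\end{proof}

The hypothesis of Theorem \ref{A}(2) cannot simply be dropped. Let $G=\mathrm U_1$ be unramified, let $\ell\mid q+1$, and let $\Pi$ be a character of order $\ell$. By (K3), the lift of $\Pi$ to $\mathrm U_{1,1}$ is cuspidal, while the lift of $r_\ell\Pi=1$ is not.

Theorem \ref{B}(2) is sharp for $(\mathrm{Sp}_n,\mathrm O_{1,1})$. For odd $\ell$ its hypothesis reads $q^n\ne1$. The lift of the trivial representation of $\mathrm{Sp}_n$ is $\mathrm{Ind}_{F^\times}^{\mathrm O_{1,1}}\nu^{n/2}$, which is a sum of two characters when $q^n=1$.

Theorems \ref{B} and \ref{C} rely on the involution (M). They say nothing about quaternionic pairs.

\end{document}
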